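\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{hypothesis*}{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fr}{\mathrm{Fr}}
\title{Hypothesis H and Landau--Siegel zeros on $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\pi$ be a cusp form on $\GL_n$. Suppose that certain twists of $L(s,\pi)$ by Hecke characters of number fields have their expected analytic continuation, and that their zeros in a fixed, arbitrarily thin strip around the real axis are real or lie on the critical line. We prove that $L(s,\pi)$ then has no Landau--Siegel zero. The constant is effective, no exceptional form is allowed, and the Ramanujan conjecture is not assumed. The main step is an unconditional construction of families of Artin representations whose coefficients have an arbitrarily large bias up to a fixed power of the conductor.
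\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_n(\mathbb{A}_\Q)$ with analytic conductor $C_\pi$. The method of de la Vall\'ee Poussin gives a constant $c_1=c_1(n)>0$ such that $L(s,\pi)$ has at most one zero in the interval $[1-c_1/\log C_\pi,1]$; see \cite[Chapter 5]{IK}. Such a zero $\beta$ is called a Landau--Siegel zero.

After decreasing $c_1$, this zero has been eliminated for $n=2$ by Hoffstein and Ramakrishnan \cite{HR} and for $n=3$ by Banks \cite{Banks97}. The case $n=1$ was settled this year by OpenAI \cite{OAI}, and the Riemann hypothesis for Dirichlet $L$-functions followed in work of Alp\"oge and Claude (see \cite{Banks26}). The problem is open for every $n\geq4$. There, Thorner \cite{Thorner} has proved the analogue $1-\beta\gg_{n,\varepsilon}C_\pi^{-\varepsilon}$ of Siegel's ineffective bound.

Sarnak and Zaharescu \cite{SZ} asked how much can be said about real zeros if the non-real zeros are well behaved. Their Hypothesis H states that every zero of the $L$-functions under consideration is real or lies on $\re(s)=1/2$. For real Dirichlet characters of conductor $q$, it gives $1-\beta\gg_\varepsilon(\log q)^{-\varepsilon}$. This is ineffective, since one exceptional character cannot be ruled out. By applying the hypothesis to elliptic curves, they also obtained the effective bound $L(1,\chi)\gg_\varepsilon q^{-2/5-\varepsilon}$. Basak, Thorner, and Zaharescu \cite{BTZ} proved the first of these results assuming only that the zeros in a small disk about $s=1$ are real; see also \cite{BP}.

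We show that a hypothesis of this kind removes the exceptional zero altogether, in any degree. Let $E$ be the elliptic curve $y^2=x^3-x$, and let $\tau$ be the two-dimensional unitary representation of the Weil group of $\Q$ with $L(s,\tau)=L(s+\frac12,E)$. An Artin representation $\rho$ of $\Q$ is \emph{monomial} if it is induced from a finite order Hecke character of a number field. The local Langlands correspondence defines an Euler product $L(s,\pi\times\tau\times\rho)$ and its completion $\Lambda(s,\pi\times\tau\times\rho)$. Fix $0<\delta<1$.

\begin{hypothesis*}[$H_\delta(\pi)$]
\textup{Let $\rho$ be any irreducible monomial Artin representation of dimension greater than $n$.}
\begin{enumerate}
\item[(a)] \textup{The function $\Lambda(s,\pi\times\tau\times\rho)$ is entire of order one and satisfies the usual functional equation.}
\item[(b)] \textup{Each of its zeros with $|\im(s)|<\delta$ is real or has real part $1/2$.}
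\end{enumerate}
\end{hypothesis*}

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $0<\delta<1$. There is an effectively computable constant $c=c(n,\delta)>0$ such that if $\pi$ is a unitary cuspidal automorphic representation of $\GL_n(\mathbb{A}_\Q)$ for which $H_\delta(\pi)$ holds, then
\[
L(\sigma,\pi)\neq0\qquad\text{for}\qquad\sigma\geq1-\frac{c}{\log C_\pi}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} is conditional, and we are unable to remove either part of the hypothesis. Part (b) places no restriction on real zeros, and the strip may be as thin as we please. Unlike the disk in \cite{BTZ}, however, the strip contains the central point.
\end{remark}

Part (a) holds for every $\pi$ as soon as $\rho$ is automorphic. Indeed, $\tau$ is induced from $\Q(i)$, so quadratic base change and automorphic induction \cite{AC} show that $\tau\otimes\rho$ corresponds to one cusp form of degree $2\dim\rho$ or to two of degree $\dim\rho$. Their central characters have finite order, and (a) follows from Rankin--Selberg theory \cite{JPSS}. This gives the following consequence.

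\begin{corollary}\label{cor}
Assume that irreducible monomial Artin representations are cuspidal automorphic. Assume also that, for cusp forms $\pi,\pi'$ over $\Q$ with central characters of finite order, each nontrivial zero of $L(s,\pi\times\pi')$ with $|\im(s)|<\delta$ is real or has real part $1/2$. Then the conclusion of Theorem \ref{thm:main} holds for every such $\pi$ of degree $n\geq3$.
\end{corollary}

\begin{remark}
Hoffstein and Ramakrishnan \cite{HR} reach the same conclusion by assuming functoriality for tensor products, with no hypothesis on zeros. Corollary \ref{cor} assumes no functoriality for $\pi$. Its only automorphy assumption concerns characters of $\GL_1$.
\end{remark}

The main ingredient is unconditional. Write $N_\rho$ for the conductor of $\rho$, and $a_\rho(p^k)$ for the trace of the $k$-th power of Frobenius on the inertia invariants at $p$. Define $a_\tau(p^k)$ in the same way.

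\begin{theorem}\label{thm:family}
For each $0<\theta\leq1/2$ there is a constant $D=D(\theta)$ with the following property. For every integer $M\geq2$, there is an integer $r\geq M$ such that for all large $x$ there is a finitely supported probability distribution on the irreducible monomial Artin representations $\rho$ of dimension $r$ and conductor $N_\rho\leq x^D$ for which
\begin{equation}\label{eq:family}
\sum_{p^k\leq x}\frac{\log p}{p^{k\theta}}\Big|\EE\,a_\rho(p^k)+\mathbf{1}_{k=1}\frac{Ma_\tau(p)}{\sqrt p}\Big|\ll_{M,\theta}(\log x)^{1-\theta/2}.
\end{equation}
All constants are effective.
\end{theorem}

The essential feature is that $D$ does not depend on $M$. A Landau--Siegel zero makes the coefficients of $\pi$ behave like $-1$ at primes. By \eqref{eq:family}, those of $\pi\times\tau\times\rho$ then have a positive bias of size $M/\sqrt p$. For large $M$, the explicit formula assigns a negative number of zeros to a neighborhood of $s=1/2$, which contradicts (b). Remark \ref{rem:compare} compares this argument with earlier ones.

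In Section \ref{sec:ext}, we treat other $L$-functions, and we show that the Riemann hypothesis for Hecke $L$-functions forces arbitrarily large clusters of zeros.

\section{Preliminaries}

\subsection{$L$-functions}
Let $\pi$ be a unitary cusp form on $\GL_n(\mathbb{A}_\Q)$, let $\varrho$ be a finite-dimensional unitary representation of the Weil group of $\Q$, and let $R=\pi\times\varrho$ be the collection of tensor products of their local parameters. Let $d=n\dim\varrho$, and let $N_R$ be the conductor. Write
\[
-\frac{L'}{L}(s,R)=\sum_{p^k}\frac{a_R(p^k)\log p}{p^{ks}},\qquad
\Lambda(s,R)=N_R^{s/2}L(s,R)\prod_{j=1}^d\Gamma_{\mathbb R}(s+\mu_j),
\]
and put $C_R=N_R\prod_j(|\mu_j|+3)$. Note that $d\leq\log C_R$. The Euler product converges absolutely for $\re(s)>1$ \cite{JS}. At every place, the exponents of $\pi$ have real part at most $\frac12-\theta$ in absolute value, where $\theta=1/(n^2+1)$ \cite{LRS,MS}. Hence
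\begin{equation}\label{eq:LRS}
|a_R(p^k)|\leq d\,p^{k(1/2-\theta)},\qquad\re(\mu_j)\geq\theta-\tfrac12.
\end{equation}
Twisting by a representation $\varrho'$ that is unramified at $p$ multiplies $a_R(p^k)$ by $a_{\varrho'}(p^k)$. Conductor exponents satisfy $a(V\otimes W)\leq a(V)\dim W+a(W)\dim V$ \cite{BH}. Thus, for an Artin representation $\rho$ of dimension $r$,
\begin{equation}\label{eq:cond}
\log C_{\pi\times\tau\times\rho}\leq2n\log N_\rho+O_n(r\log C_\pi).
\end{equation}
Ramified primes will be discarded by means of the bound
\begin{equation}\label{eq:ram}
\sum_{p\mid N}\sum_{k\geq1}\frac{\log p}{p^{k\theta}}\ll_\theta(\log2N)^{1-\theta},
\end{equation}
which follows on splitting the sum at $p=\log2N$. Finally, $\tau$ is induced from a unitary Hecke character $\psi$ of $\Q(i)$, and
\begin{equation}\label{eq:tau2}
\tau\otimes\tau=1\oplus\chi_{-4}\oplus\tau_2,\qquad\tau_2=\Ind\psi^2.
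\end{equation}

We call $R$ \emph{nice} if $\Lambda(s,R)$ is entire of order one and equals a constant multiple of $\overline{\Lambda(1-\bar s,R)}$. Its zeros $\omega$ then lie in $0\leq\re(s)\leq1$. For $s=\sigma+it$ with $1<\sigma\leq2$, the Hadamard factorization gives
\begin{equation}\label{eq:Had}
\sum_\omega\re\frac1{s-\omega}=\re\frac{L'}{L}(s,R)+O_n\big(\log C_R\,\log(|t|+3)\big).
\end{equation}
Taking $s=2$, we obtain
\begin{equation}\label{eq:count}
\sum_\omega\frac1{1+\im(\omega)^2}\ll_n\log C_R.
\end{equation}

A \emph{test function} is an even function $\Phi(z)$ that is real on the imaginary axis, and is holomorphic and $O((1+|z|)^{-2})$ on the strip $|\re(z)|\leq2$. Its transform is
\[
F(v)=\frac1{2\pi}\int_{\mathbb R}\Phi(it)e^{-itv}\,dt.
\]
For nice $R$, the explicit formula \cite[Section 5.5]{IK} and Stirling's formula give
\begin{equation}\label{eq:explicit}
\begin{aligned}
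\sum_\omega\Phi(\omega-\tfrac12)={}&-2\re\sum_{p^k}\frac{a_R(p^k)\log p}{p^{k/2}}F(k\log p)\\
&+O_n\Big(\log C_R\int_{\mathbb R}|\Phi(it)|\log(|t|+3)\,dt\Big).
\end{aligned}
\end{equation}

\subsection{A test function}
The next lemma lets us ignore the zeros outside the strip $|\im(s)|<\delta$.

\begin{lemma}\label{lem:test}
There are constants $B\geq1$ and $0<b\leq1/2$, depending only on $\delta$, such that for each integer $U\geq1$ there is a test function $\Phi$ with these properties:
\begin{enumerate}
\item $0\leq\Phi(it)\leq(\sin(Ut)/Ut)^2$ for real $t$, and $\Phi\geq0$ on $[-\frac12,\frac12]$;
\item $\Phi(it)\geq1/2$ for $|t|\leq b/U$;
\item $|\Phi(z)|\leq|Uz|^{-2}$ if $|\re(z)|\leq1/2$ and $|\im(z)|\geq\delta$;
\item $|F(v)|\leq\min\{1/U,e^{BU-2|v|}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the image under $z\mapsto z^2$ of the region in (3). Put $\eta=\delta^2/6$ and $\phi_0(w)=\eta/(\eta-w)$. Then $|\phi_0|\leq1/5$ on $\Omega$, and $|\phi_0|\leq4/5$ on $(-\infty,-\eta/4]$. The set
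\[
\Omega\cup(-\infty,0]\cup\{|w|\leq\eta/2\}\cup\{\infty\}
\]
is compact in the Riemann sphere and misses the segment $[\eta,9]$. By Runge's theorem, in which we push the pole along this segment, $\phi_0$ is a uniform limit on that set of rational functions $\phi$ whose only pole is at $9$. Averaging $\phi(w)$ with $\overline{\phi(\bar w)}$ and rescaling, we may assume that $\phi$ has real coefficients and $\phi(0)=1$.

If the approximation is close enough, then $\phi$ and $\phi'$ are positive on $[-\eta/4,0]$, by Cauchy's estimate. We can therefore fix $\phi$ with $|\phi|\leq1$ on $(-\infty,0]$ and $|\phi|\leq1/2$ on $\Omega$. Define
\[
\Phi(z)=\Big(\frac{\sinh(Uz)}{Uz}\Big)^2\phi(z^2)^{2U}.
\]
Property (1) is clear, and (2) follows from $\phi(-t^2)=1+O_\delta(t^2)$. In the region in (3), we have $|\Phi(z)|\leq e^U4^{-U}|Uz|^{-2}$. The first bound in (4) follows from (1). For the second, move the line of integration to $\re(z)=\pm2$, where $\phi(z^2)$ is bounded.
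\end{proof}

\subsection{Sums and products}
We need a form of the sum-product phenomenon. The argument is a standard one, going back to \cite{BKT,GK,KS}.

\begin{lemma}\label{lem:sp}
Suppose that $W\subseteq\F_q$ contains $0$ and $1$ and generates $\F_q$ as a ring. Let $W'$ be the set of sums of at most six terms $\pm w_1w_2w_3$ with $w_i\in W$. Then $|W'|>\frac12\min\{|W|^2,q\}$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of quotients $(w_1-w_2)/(w_3-w_4)$ with $w_i\in W$ and $w_3\neq w_4$. If $y$ lies in $1+Q$ or in $wQ$ for some $w\in W$, then clearing the denominator shows that $W'$ contains a nonzero dilate of $W+yW$.

Suppose first that some such $y$ is not in $Q$. Then the sums $w_1+yw_2$ are distinct, and $|W'|\geq|W|^2$.

Otherwise $1+Q=Q$, and $wQ=Q$ for all nonzero $w\in W$. The additive group $\{t:t+Q=Q\}$ contains $1$ and is stable under multiplication by $W$. So it is all of $\F_q$, and $Q=\F_q$. The number of solutions of $w_1+yw_2=w_3+yw_4$, summed over $y\in\F_q$, is less than $q|W|^2+|W|^4$. By the Cauchy--Schwarz inequality, some $y\in Q$ satisfies
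\[
|W+yW|>\frac{q|W|^2}{q+|W|^2}\geq\frac12\min\{|W|^2,q\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:family}}

We will intersect a fixed surface with two random hypersurfaces. The intersection is the spectrum of a number field, and a cyclic cover of the surface supplies a character of that field.

Put
\[
\epsilon=\theta/2,\qquad k_0=\lceil1/\theta\rceil,\qquad J=(k_0+1)!,\qquad i_0=\lceil\log_2(2/\epsilon)\rceil,\qquad\kappa=3^{i_0}.
\]
We will show that $D=25\kappa^3$ is admissible. In this section, implied constants may depend on $\theta$, on $M$, and on objects chosen in terms of these two. They never depend on $x$.

\subsection{The surface}
The cyclic group $G=\langle\zeta_J\rangle$ acts by $\Q$-automorphisms on the abelian variety
\[
A=E^M\otimes_\Z\Z[\zeta_J]\cong E^{M\varphi(J)}.
\]
Each nontrivial element of $G$ has only finitely many fixed points. Embed $A/G$ in a projective space $\mathbb P^\nu$, and cut it by $\dim A-2\geq1$ general rational hyperplanes. The first hyperplane misses the images of the fixed points. By Bertini's theorem, we obtain a smooth surface $S$ whose preimage $\widetilde S\subset A$ is an \'etale $G$-cover of $S$. Since $\widetilde S$ arises from $A$ by taking successive smooth ample divisors, the weak Lefschetz theorem shows that it is geometrically connected and that
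\begin{equation}\label{eq:H1}
H^1(\widetilde S)\cong H^1(A)\cong H^1(E)^{\oplus M}\otimes_\Q\Q(\zeta_J).
\end{equation}
These isomorphisms of \'etale cohomology respect the actions of $G$ and of the Galois group, which acts trivially on the factor $\Q(\zeta_J)$.

Choose coordinates $x_0,\dots,x_\nu$ with $S\not\subset\{x_0=0\}$, and let $V=S\setminus\{x_0=0\}$. We spread these objects out over $\mathcal O=\Z[1/N_0]$, so that $\widetilde S\to S$ is an \'etale $G$-cover of smooth projective $\mathcal O$-schemes with geometrically irreducible fibers. The even integer $N_0$ will be enlarged finitely many times. Each $P\in S(\F_q)$ has a Frobenius element $\Fr_P\in G$. Fix a faithful character $\xi$ of $G$.

\begin{lemma}\label{lem:trace}
If $q$ is a power of a prime $p\nmid N_0$ and $J\nmid i$, then
\[
\sum_{P\in S(\F_q)}\xi^i(\Fr_P)=-\mathbf 1_{(i,J)=1}Ma_\tau(q)q^{3/2}+O(q).
\]
\end{lemma}

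\begin{proof}
By the Grothendieck--Lefschetz formula, the sum is the alternating trace of Frobenius on the $\xi^{\pm i}$-isotypic part of $H^*(\widetilde S)$. The group $G$ acts trivially on $H^4$, so this degree contributes nothing. Degrees at most $2$ contribute $O(q)$ by Deligne's theorem \cite{Deligne}. Poincar\'e duality and \eqref{eq:H1} give $H^3(\widetilde S)\cong H^1(\widetilde S)(-1)$. Finally, $\Q(\zeta_J)$ contains each faithful character of $G$ once, and no other character.
\end{proof}

\subsection{The representations}
Let $\mathcal R_m$ be the lattice of functions on $V$ given by integer polynomials of degree at most $m$ in $x_1/x_0,\dots,x_\nu/x_0$. Fix a basis of each $\mathcal R_m$, and let $\|\cdot\|$ denote the largest absolute value of a coordinate. Put
\[
h=\operatorname{rank}\mathcal R_m,\qquad e=\kappa m+1,\qquad r=e^2\deg S.
\]
As $m\to\infty$, we have $h\sim\frac12m^2\deg S$. We may therefore fix $m$ so large that
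\begin{equation}\label{eq:m}
r\geq M,\qquad h\geq k_0,\qquad r\leq3\kappa^2h,\qquad K_S\cdot H\leq e\deg S,
\end{equation}
where $K_S$ and $H$ are the canonical and hyperplane classes. The third inequality is the reason that $D$ will not depend on $M$.

\begin{lemma}\label{lem:fields}
There are $f_1,f_2\in\mathcal R_e$ and an integer $\ell\geq1$ such that for every $u=(u_1,u_2)\in\mathcal R_{e-1}^2$, the scheme
\[
Z_u=\{f_1+\ell u_1=f_2+\ell u_2=0\}\subset V
\]
has the following properties.
\begin{enumerate}
\item It is the spectrum of an $\mathcal O$-order in a number field $K_u$ of degree $r$. If $\chi_u$ is the character of $\operatorname{Gal}(\overline\Q/K_u)$ determined by $\widetilde S\to S$ and $\xi$, then $\rho_u=\Ind\chi_u$ is irreducible.
\item The discriminant of $Z_u$ is generated by a nonzero integer $\Delta(u)$ with
\[
N_{\rho_u}\ll|\Delta(u)|\ll(1+\|u\|)^{8r}.
\]
\item If $0\neq g\in\mathcal R_m$, then the primes $p\nmid N_0$ for which $g$ vanishes at some point of $Z_u(\overline\F_p)$ satisfy $\sum\log p\ll\log(2+\|u\|+\|g\|)$.
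\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the affine space over $\mathcal O$ of pairs $f$ of forms of degree $e$. Let $\mathcal W$ be the open subscheme over which $S\cap\{f=0\}$ is \'etale, necessarily of degree $r$. The preimages in $\widetilde S$ of these intersections form a finite \'etale cover of $\mathcal W$ of degree $Jr$. Let $\Gamma$ be its monodromy group.

Vanishing at two distinct points of $S$ imposes four independent linear conditions on $f$. So the triples $(f,P_1,P_2)$, in which $P_1,P_2\in\widetilde S$ are zeros of $f$ in different $G$-orbits, form a vector bundle over an irreducible variety. Hence $\Gamma$ is transitive on such pairs $(P_1,P_2)$. It follows that $\Gamma$ is transitive on the $Jr$ points and has exactly $J+1$ orbits on ordered pairs. The permutation character therefore has inner product $J+1$ with itself. It is the sum of $J$ induced characters, one for each character of $G$, and the one attached to the trivial character is reducible. The other $J-1$ must be irreducible.

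By Hilbert's irreducibility theorem \cite[Chapter 3]{Serre}, we can choose an integral pair $f=(f_1,f_2)$ whose fiber has Galois group $\Gamma$. We may also require that both curves $S\cap\{f_i=0\}$ are smooth over $\Q$ and that they have no common point on $x_0=0$. Enlarge $N_0$ so that the last condition holds over $\mathcal O$ and so that $f\in\mathcal W(\mathcal O)$. We identify forms of degree $e$ with functions on $V$. The elements of $\mathcal R_{e-1}$ then come from forms divisible by $x_0$.

By Chebotarev's theorem, there is a finite set of primes, prime to $N_0$, whose Frobenius classes in this fiber exhaust the conjugacy classes of $\Gamma$. Let $\ell$ be their product. Since $f+\ell u\equiv f\pmod\ell$, the Galois group of the fiber at $f+\ell u$ is a subgroup of $\Gamma$ meeting every conjugacy class. It is thus equal to $\Gamma$. So $Z_u\otimes\Q$ is the spectrum of a field, and $\rho_u$ is irreducible.

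Now regard the coordinates of $u$ as indeterminates. The subscheme $\{f+\ell u=0\}$ of $S$ over $\mathcal O[u]$ misses $x_0=0$. It is both affine and proper, and hence finite. Since it is cut out by two equations in a smooth relative surface, it is also flat. Its coordinate ring $\mathcal B$ is therefore a projective $\mathcal O[u]$-module of rank $r$. Specializing $u$ completes the proof of (1).

(2) As $\mathcal O[u]$ is a unique factorization domain, $\det\mathcal B$ is free. The discriminant of $\mathcal B$ is thus generated by a polynomial $\Delta$, which we may take to have integer coefficients.

We bound its degree in $u_2$, working over $\mathbb C$. For general $u_1$, the curve $\mathcal C=S\cap\{f_1+\ell u_1=0\}$ is smooth and connected. By adjunction and \eqref{eq:m}, its genus $g_{\mathcal C}$ satisfies
\[
2g_{\mathcal C}-2=r+eK_S\cdot H\leq2r.
\]
Let $u_2=v+tv'$ run over a general line. The forms $f_2+\ell v$ and $v'$ have no common zero on $\mathcal C$, because the first does not vanish on $\mathcal C\cap\{x_0=0\}$ and $v'$ is general. So $t=-(f_2+\ell v)/(\ell v')$ defines a map $\mathcal C\to\mathbb P^1$ of degree $r$, and the restriction of $\operatorname{Spec}\mathcal B$ to our line is the preimage of $\mathbb A^1$. The degree of $\Delta$ on the line is at most the degree of the ramification divisor, which is $2g_{\mathcal C}-2+2r\leq4r$. The same holds for $u_1$, so $\deg\Delta\leq8r$.

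The character $\chi_u$ is unramified outside $N_0$. For $p\nmid N_0$, the exponent of $p$ in $N_{\rho_u}$ is therefore its exponent in the discriminant of $K_u$, which is at most its exponent in $\Delta(u)$. For $p\mid N_0$, the exponent is bounded in terms of $p$, $r$, and $J$. This proves (2).

(3) Suppose that $g=0$ in $K_u$. Then the curve $S\cap\{g=0\}$, of degree $m\deg S$, contains all $r$ points of $Z_u(\overline\Q)$. A general linear combination of the forms $f_i+\ell u_i$ vanishes on no component of this curve, since their common zero set is finite. B\'ezout's theorem gives $r\leq em\deg S$, which is false.

So the norm of $g$ from $K_u$ to $\Q$ is nonzero. It is the determinant of multiplication by $g$, and is thus the value of a fixed polynomial over $\mathcal O$ in the coordinates of $u$ and $g$. Each prime in (3) divides it, and the bound follows.
\end{proof}

\subsection{Equidistribution}
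Let $X=\lceil x^{\kappa/h}\rceil$. We choose the coordinates of $u_1$ and $u_2$ independently, each as a sum of $2h$ independent integers uniformly distributed in $[1,X]$. We take $\rho=\rho_u$. By Lemma \ref{lem:fields} and \eqref{eq:m},
\[
N_\rho\ll|\Delta(u)|\ll X^{8r}\ll x^{24\kappa^3}.
\]
Hence $N_\rho\leq x^D$ for large $x$.

Let $q=p^j\leq x$, where $j\leq k_0$ and $p$ exceeds a sufficiently large constant $p_0\geq N_0\ell$. Let $V^*(q)$ be the set of points of $V(\F_q)$ whose coordinates generate $\F_q$. Put $Y=q^{\epsilon/h}$. We call $P\in V^*(q)$ \emph{special} if $g(P)=0$ for some nonzero $g\in\mathcal R_m$ with $\|g\|\leq2Y$.

\begin{lemma}\label{lem:equi}
There are $O(q^{1+\epsilon})$ special points. If $P\in V^*(q)$ is not special, then
\[
\operatorname{Prob}\big(P\in Z_u(\F_q)\big)=q^{-2}+O(q^{-3}).
\]
\end{lemma}

\begin{proof}
There are $O(q^\epsilon)$ functions $g$ to consider. For $p>p_0$, the basis of $\mathcal R_m$ remains linearly independent on the fiber of $V$ at $p$, and $2Y<p$. So each $g$ is a nonzero function of bounded degree on that irreducible surface, and it has $O(q)$ zeros in $V(\F_q)$. This proves the first claim.

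Suppose that $P$ is not special. Evaluation at $P$ is then injective on $\{g\in\mathcal R_m:\|g\|\leq Y\}$. Let $W_0$ consist of the values so obtained, together with $1$ and the coordinates of $P$. Then $|W_0|\geq Y^h=q^\epsilon$, and $W_0$ generates $\F_q$. Define $W_{i+1}=W_i'$ as in Lemma \ref{lem:sp}. By induction, either $|W_i|>q/2$ or $|W_i|\geq2(q^\epsilon/2)^{2^i}$. Since $q$ is large, $|W_{i_0}|>q/2$, and hence $W_{i_0}+W_{i_0}=\F_q$. Each step triples the degree and, up to a constant, cubes the norm. We conclude that every element of $\F_q$ has the form $v(P)$ with
\[
v\in\mathcal R_{\kappa m}=\mathcal R_{e-1},\qquad\|v\|\ll Y^\kappa.
\]

Let $\Psi$ be a nontrivial additive character of $\F_q$. In coordinates, $\Psi(v(P))=\exp(2\pi i\sum_l\vartheta_lv_l)$ for certain real numbers $\vartheta_l$. For some $v$ with $\|v\|\ll Y^\kappa$, the sum $\sum_l\vartheta_lv_l$ is at distance at least $1/3$ from $\Z$. So some $\vartheta_l$ is at distance $\gg Y^{-\kappa}$ from $\Z$. Summing a geometric series, we find that
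\[
|\EE\,\Psi(u_i(P))|\ll(Y^\kappa/X)^{2h}\leq q^{-2\kappa(1-\epsilon)}\leq q^{-2}.
\]
By Fourier inversion, $u_i(P)$ takes each value with probability $q^{-1}+O(q^{-2})$. The lemma follows, since $u_1$ and $u_2$ are independent and $p\nmid\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
It remains to prove \eqref{eq:family}. Since $|a_\rho(p^k)|\leq r$ and $(k_0+1)\theta>1$, the terms with $k>k_0$ or $p\leq p_0$ contribute $O(1)$. For the other terms, put
\[
T_u(q,i)=\sum_{P\in Z_u(\F_q)\cap V^*(q)}\xi^i(\Fr_P).
\]
If $p\nmid\Delta(u)$, then a prime of $K_u$ of degree $j$ above $p$ corresponds to $j$ points of $Z_u(\F_{p^j})\cap V^*(p^j)$. Therefore
\begin{equation}\label{eq:aT}
a_\rho(p^k)=\sum_{j\mid k}T_u(p^j,k/j).
\end{equation}
Both sides are always at most $r$ in absolute value. By \eqref{eq:ram}, using \eqref{eq:aT} also for $p\mid\Delta(u)$ changes the sum in \eqref{eq:family} by $O((\log x)^{1-\theta})$.

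Let $s_u(q)\leq r$ be the number of special points in $Z_u(\F_q)$. There are $O(q)$ points in $S(\F_q)\setminus V^*(q)$. Lemmas \ref{lem:trace} and \ref{lem:equi} thus give, for $1\leq i\leq k_0$,
\[
\EE\,T_u(q,i)=-\mathbf 1_{(i,J)=1}\frac{Ma_\tau(q)}{\sqrt q}+O\big(q^{-1+\epsilon}+\EE\,s_u(q)\big).
\]
By our choice of $J$, the main term vanishes unless $i=1$. It is $O(1/p)$ if $q=p^j$ with $j\geq2$. Hence, for $j\mid k$,
\[
\EE\,T_u(p^j,k/j)=-\mathbf 1_{k=1}\frac{Ma_\tau(p)}{\sqrt p}+O\big(p^{-1+\epsilon}+\EE\,s_u(p^j)\big).
\]
The error $p^{-1+\epsilon}$ contributes $O(1)$ to \eqref{eq:family}, because $\epsilon<\theta$.

We bound the contribution of special points for each $u$ separately. Let $T\leq x$. The special points with $T<q\leq2T$ are zeros of $O(T^\epsilon)$ functions $g$. By Lemma \ref{lem:fields}(3) and the trivial bound,
\[
\sum_{T<p^j\leq\min\{2T,x\}}\frac{s_u(p^j)\log p}{p^{j\theta}}\ll T^{-\theta}\min\{T,T^\epsilon\log x\}.
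\]
Sum over dyadic $T$, using the first bound for $T\leq\log x$ and the second otherwise. The total is $O((\log x)^{1-\theta/2})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\theta=1/(n^2+1)$. Let $U$ be a large integer, let $\Phi$ and $F$ be as in Lemma \ref{lem:test}, and put $x=e^{2BU}$. We will bound
\[
\Sigma=\re\sum_{p\leq x}\frac{a_\pi(p)a_\tau(p)^2\log p}{p}F(\log p)
\]
from above and from below. The upper bound does not use the hypothesis.

\begin{lemma}\label{lem:upper}
If $L(s,\pi)$ has a real zero $\beta>1-b/U$, then
\[
\Sigma\leq-\frac18+O_n\Big(\frac{\log C_\pi}{U}\Big).
\]
\end{lemma}

\begin{proof}
Let $R=\pi\times(\tau\otimes\tau)$. By \eqref{eq:tau2},
\[
\Lambda(s,R)=\Lambda(s,\pi)\Lambda(s,\pi\times\chi_{-4})\Lambda(s,\pi\times\tau_2).
\]
The representation $\tau_2$ corresponds to a cusp form on $\GL_2$. Since $n\geq3$, all three factors are nice. So $R$ is nice and $\Lambda(\beta,R)=0$. For $1<\sigma\leq2$, we keep only the zero $\beta$ in \eqref{eq:Had} and obtain
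\[
-\re\frac{L'}{L}(\sigma+it,R)\leq-\frac{\sigma-\beta}{(\sigma-\beta)^2+t^2}+O_n\big(\log C_\pi\log(|t|+3)\big).
\]
Multiply by $\Phi(it)/2\pi\geq0$ and integrate. If $\sigma$ is close to $1$, then $\Phi(it)\geq1/2$ for $|t|\leq\sigma-\beta$. The integral of $(\sigma-\beta)/((\sigma-\beta)^2+t^2)$ over this interval is $\pi/2$. Therefore
\[
\re\sum_{p^k}\frac{a_R(p^k)\log p}{p^{k\sigma}}F(k\log p)\leq-\frac18+O_n\Big(\frac{\log C_\pi}{U}\Big).
\]
By \eqref{eq:LRS} and Lemma \ref{lem:test}(4), we may let $\sigma\to1$, and the terms with $k\geq2$, $p=2$, or $p>x$ contribute $O_n(1/U)$. In the remaining terms, $a_R(p)=a_\pi(p)a_\tau(p)^2$.
\end{proof}

\begin{lemma}\label{lem:lower}
Assume $H_\delta(\pi)$. There is a constant $c_2=c_2(n,\delta)$ such that for every integer $M>n$, and all $U$ that are large in terms of $M$ and $n$,
\[
-M\Sigma\leq c_2+O_{M,n,\delta}\Big(\frac{\log C_\pi}{U}+U^{-\theta/2}\Big).
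\]
\end{lemma}

\begin{proof}
Let $\rho$ be a representation from Theorem \ref{thm:family}, and let $R=\pi\times\tau\times\rho$. By part (a) of the hypothesis, $R$ is nice. By part (b) and Lemma \ref{lem:test}(1), every zero with $|\im(\omega)|<\delta$ satisfies $\Phi(\omega-\frac12)\geq0$. By Lemma \ref{lem:test}(3) and \eqref{eq:count}, the other zeros contribute $O_{n,\delta}(U^{-2}\log C_R)$ to \eqref{eq:explicit}. By \eqref{eq:LRS} and Lemma \ref{lem:test}(4), the terms with $p^k>x$ contribute $O(de^{BU}/x)=O(U^{-1}\log C_R)$. We conclude that
\begin{equation}\label{eq:Weil}
\re\sum_{p^k\leq x}\frac{a_R(p^k)\log p}{p^{k/2}}F(k\log p)\leq c_3\frac{\log C_R}{U},
\end{equation}
where $c_3$ depends only on $n$ and $\delta$. Since $N_\rho\leq x^D$, the bound \eqref{eq:cond} gives
\[
\log C_R\leq4nBDU+O_{M,n}(\log C_\pi).
\]

For $p\nmid2N_\rho$, we have $a_R(p^k)=a_\pi(p^k)a_\tau(p^k)a_\rho(p^k)$. By \eqref{eq:LRS}, \eqref{eq:ram}, and the bound $|F|\leq1/U$, using this formula for all $p$ changes the left side of \eqref{eq:Weil} by $O_{M,n,\delta}(U^{-\theta})$. Now average over $\rho$. Since
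\[
\frac{|a_\pi(p^k)a_\tau(p^k)F(k\log p)|}{p^{k/2}}\leq\frac{2n}{Up^{k\theta}},
\]
the estimate \eqref{eq:family} shows that the average of the left side is $-M\Sigma+O_{M,n,\delta}(U^{-\theta/2})$. The lemma follows with $c_2=4nBDc_3$, which does not depend on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an integer $M>\max\{n,16c_2\}$. Let $U=\lceil c_4\log C_\pi\rceil$, where $c_4=c_4(n,\delta)$ is large. If $L(s,\pi)$ has a real zero $\beta>1-b/U$, then Lemmas \ref{lem:upper} and \ref{lem:lower} give
\[
\frac M8\leq\frac M{16}+O_{n,\delta}\big(c_4^{-\theta/2}\big).
\]
This is false for large $c_4$. So every real zero is at most $1-b/U$, and we may take $c=b/(3c_4)$. All of the constants are effective.
\end{proof}

\begin{remark}\label{rem:compare}
The proofs of \cite[Theorem 1]{SZ} and \cite[Theorem 1.1]{BTZ} play two exceptional zeros against each other, and so they must allow one exception. We play a single exceptional zero against an accumulation of zeros at the central point. That idea is due to Goldfeld \cite{Goldfeld}, and it was combined with Hypothesis H in \cite{SZ}. Localizing by a high power of a rational function, as in Lemma \ref{lem:test}, follows \cite{BTZ}.

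A bias of size $M/\sqrt p$ is familiar from families of elliptic curves of rank $M$ \cite{RS,Silverman}. In those families the exponent of the conductor grows with $M$, and the gain is lost. In Theorem \ref{thm:family}, the cost of increasing $M$ falls on the dimension $r$, which affects only the constant $c_4$. Counting points on random complete intersections is in the spirit of \cite{Poonen,BK}. The price is that our fields need not be solvable, so we cannot deduce part (a) of the hypothesis from \cite{AC}.
\end{remark}

\section{Extensions of Theorem \ref{thm:main}}\label{sec:ext}

Section \ref{sec:proof} makes no use of the positivity of the coefficients of $L(s,\pi\times\widetilde\pi)$. It therefore applies to Euler products for which no such positivity is available, such as Rankin--Selberg and adjoint $L$-functions of tempered forms.

\begin{theorem}\label{thm:general}
Let $R$ be a collection of tempered $n$-dimensional local parameters, one for each place of $\Q$, almost all unramified. Suppose that $R$, $R\times\chi_{-4}$, and $R\times\tau_2$ are nice, and that $H_\delta(R)$ holds. Then $L(\sigma,R)\neq0$ for $\sigma\geq1-c/\log C_R$, where $c=c(n,\delta)>0$ is effectively computable.
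\end{theorem}

\begin{proof}
We used the automorphy of $\pi$ only for \eqref{eq:LRS}, for absolute convergence in $\re(s)>1$, and for the three factors in Lemma \ref{lem:upper}. The first two follow from temperedness, and the last is assumed.
\end{proof}

Theorem \ref{thm:family} also says something about the spacing of zeros. For monomial $\rho$, the function $L(s,\tau\otimes\rho)$ is a product of at most two $L$-functions of Hecke characters with nontrivial angular type. So $\tau\otimes\rho$ is nice unconditionally. Conrey and Iwaniec \cite{CI} showed that sufficiently many gaps smaller than half the mean spacing would preclude an extreme Landau--Siegel zero of a quadratic character. In our families, any number of zeros can lie within any fraction of the mean spacing.

\begin{theorem}\label{thm:cluster}
Assume the Riemann hypothesis for $L(s,\tau\otimes\rho)$ for all monomial $\rho$. For every $N\geq1$ and $\varepsilon>0$, there is an irreducible monomial Artin representation $\rho$ such that $L(s,\tau\otimes\rho)$ has at least $N$ zeros $\frac12+i\gamma$, counted with multiplicity, with
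\[
|\gamma|\leq\frac{\varepsilon}{\log C_{\tau\otimes\rho}}.
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:family} with $\theta=1/2$ and $x=e^{4U}$. For fixed $M$ and large $U$, the bound \eqref{eq:cond} with $\pi$ trivial gives $\log C_{\tau\otimes\rho}\leq9DU$. Put $\alpha=\varepsilon/(9D)$ and
\[
\Phi(z)=\Big(1+\frac{U^2z^2}{\alpha^2}\Big)\Big(\frac{\sinh(Uz)}{Uz}\Big)^4.
\]
Then $\Phi(it)\leq\mathbf 1_{|t|\leq\alpha/U}$ for real $t$. Moreover, $F(v)=U^{-1}F_0(v/U)$, where $F_0$ depends only on $\alpha$ and is even, Lipschitz, supported in $[-4,4]$, and of integral $1$.

Average \eqref{eq:explicit} over $\rho$, treating the sum over prime powers as in Lemma \ref{lem:lower}. As $U\to\infty$,
\[
\EE\sum_\gamma\Phi(i\gamma)=2M\sum_p\frac{a_\tau(p)^2\log p}{p}F(\log p)+O_\varepsilon(1)+o(1),
\]
where the term $O_\varepsilon(1)$ is independent of $M$. By \eqref{eq:tau2} and the prime number theorem for Hecke characters,
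\[
\sum_{p\leq y}\frac{a_\tau(p)^2\log p}{p}=\log y+O(1).
\]
Partial summation shows that the main term is $M+o(1)$. Hence some $\rho$ has at least $M-O_\varepsilon(1)$ zeros with $|\gamma|\leq\alpha/U\leq\varepsilon/\log C_{\tau\otimes\rho}$. It remains to take $M$ large.
\end{proof}

\end{document}
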